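\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\DG}[1]{\mathbb D_{#1}}
\newcommand{\CG}[1]{\mathbb Z_{#1}}
\newcommand{\sA}{\mathbf A}
\newcommand{\sminus}{\smallsetminus}

\begin{document}

\title{The $\mathbb D_{14}$-sextic with three cusps, via a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degtyarev and Oka proved that if the fundamental group of an irreducible
plane sextic with singularities $3\sA_6$ surjects onto $\DG{14}$, then it is
$\DG{14}\times\CG3$. We give a short proof. Away from three lines, one such
sextic is the pull-back of a conic under a triple covering, and this reduces
the problem to three relations in a braid group on two strings.
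\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
Let $\DG{14}$ be the dihedral group of order~$14$. Following~\cite{DO}, we
call an irreducible complex sextic $B\subset\PP$ a
\emph{$\DG{14}$-sextic} if $\pi_1(\PP\sminus B)$ surjects onto~$\DG{14}$.
Degtyarev~\cite{D1} discovered these curves, classified them up to
deformation, and conjectured the following statement. It was then proved
in~\cite{DO}.

\begin{theorem}[Degtyarev--Oka]\label{th.main}
If $B$ is a $\DG{14}$-sextic whose set of singularities is $3\sA_6$, then
$\pi_1(\PP\sminus B)\cong\DG{14}\times\CG3$.
\end{theorem}

The proof in~\cite{DO} constructs a symmetry of~$B$ by means of
$K3$-surfaces, derives the equations of all $\DG{14}$-sextics with
\texttt{Maple}, and applies van Kampen's method to the real graph of one of
them. The theorem can also be deduced, by perturbation, from the later
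treatment of $3\sA_6\oplus\sA_1$ in~\cite{D2}, which uses the same equations,
braid monodromy, and \texttt{GAP}.

The proof below is done by hand, and it needs no braid monodromy, no picture
of the curve, and no equations for the family. Apart from textbook facts, the
only result it quotes is the connectedness of the family from~\cite{D1}. That
classification underlies the earlier proofs as well.

The sextic that we use is the member $B(0)$ of the family in
\cite[\S2.6]{DO}. Our observation is that it is the pull-back, under a
monomial map, of a conic inscribed in the coordinate triangle. Computing the
group of a pull-back from that of the original arrangement is a known method.
The closest works are those of Cogolludo~\cite{C}, who, following a
construction of Hirano, pulls back the same conic by the maps
$z_i\mapsto z_i^n$, and of Artal, Cogolludo, and
Mart\'{\i}n-Morales~\cite{ACM}, who apply weighted Cremona transformations to
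it. The description of the complement of a discriminant by braids goes back to
Zariski~\cite{Z}.

\subsection{Contents of the paper}
Section~\ref{S.construction} introduces the sextic and determines its
singularities. In Section~\ref{S.group} we show that its group is a normal
subgroup of index~$3$ in $\DG{14}\times\CG9$ and deduce
Theorem~\ref{th.main}.

\section{The construction}\label{S.construction}

\subsection{Statements}
We use the following part of Degtyarev's lattice-theoretic classification.
Its only role is to reduce Theorem~\ref{th.main} to a single curve.

\begin{proposition}[{\cite{D1}; restated in \cite[\S2.5]{AD}}]
\label{prop.connected}
Any two $\DG{14}$-sextics with the set of singularities $3\sA_6$ are connected
by an equisingular deformation.\qed
\end{proposition}

Let $T\cong(\C^*)^2$ be the complement in~$\PP$ of the coordinate lines
$L_i=\{z_i=0\}$, $i\in\CG3$. Let $Q$ be the nonsingular conic $\Delta=0$,
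where
\[
\Delta(w_0,w_1,w_2)=w_0^2+w_1^2+w_2^2-2(w_0w_1+w_1w_2+w_2w_0).
\]
Define a homomorphism $\varphi\colon T\to T$ and a sextic~$B_0$ by
\[
\varphi(z_0:z_1:z_2)=(z_0^2z_2:z_1^2z_0:z_2^2z_1),\qquad
B_0=\{\Delta(z_0^2z_2,\,z_1^2z_0,\,z_2^2z_1)=0\}.
\]

\begin{proposition}\label{prop.curve}
The map $\varphi\colon T\sminus B_0\to T\sminus Q$ is an unramified Galois
covering of degree~$3$, and its deck translations are diagonal projective
transformations. The sextic~$B_0$ is irreducible, and its set of singularities
is~$3\sA_6$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop.curve}}
A point $(1:x:y)\in T$ is in the kernel of~$\varphi$ if and only if
$y=x^2=xy^2$. Hence the kernel is
$\{(1:\epsilon:\epsilon^2)\mid\epsilon^3=1\}$ and $\varphi$ is an isogeny of
degree~$3$. This proves the first assertion and shows that $B_0$ is
nonsingular in~$T$.

The equation of~$B_0$ is invariant under cyclic permutations of the
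coordinates, and it restricts to $z_2^4z_1^2=0$ on~$L_0$. Thus $B_0\sminus T$
consists of the three coordinate vertices, and it is enough to examine
$(1:0:0)$. In the chart $(1:x:y)$ the equation is
\[
(y-x^2-xy^2)^2-4x^3y^2=0.
\]
Take $x$ and $v=y-x^2-xy^2$ as local coordinates, with weights $2$ and~$7$.
Up to terms of higher weight, $y=x^2$ and the equation is $v^2-4x^7=0$. So the
point is of type~$\sA_6$. Finally, $B_0$ is irreducible, because two
components would meet at a singular point with more than one branch.\qed

\section{The fundamental group}\label{S.group}

\subsection{The complement of the conic}\label{s.braids}
The polynomial
\[
q_w(t)=w_0(1-t)+w_1t+w_2t(t-1)
\]
has $q_w(0)=w_0$, $q_w(1)=w_1$, leading coefficient~$w_2$, and
discriminant~$\Delta(w)$. Passing to its roots, we identify $T\sminus Q$ with
the space of unordered pairs of distinct points of $\C\sminus\{0,1\}$.

Let $A=\pi_1(T\sminus Q)$, with base point $\{\frac13,\frac23\}$. We call
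$\frac13$ the \emph{left} point and $\frac23$ the \emph{right} point. Loops
are multiplied from left to right, and all circles and lassos are
counterclockwise. Define $a,b,\sigma\in A$ as follows:
\begin{itemize}
\item $a$ moves the left point around the circle $|t|=\frac13$;
\item $b$ moves the right point around the circle $|t-1|=\frac13$;
\item $\sigma$ exchanges the points by a counterclockwise half-turn
about~$\frac12$.
\end{itemize}
With the right point kept fixed, the lassos of the left point about $0$,
$\frac23$, $1$, with tails in the upper half-plane, are $a$, $\sigma^2$,
$\sigma^{-1}b\sigma$. Taking the product of the last two, and of all three, we
see that
\begin{itemize}
\item $\sigma b\sigma$ moves the left point around the circle
$|t-1|=\frac23$;
\item $a\sigma b\sigma$ moves the left point straight up, around a large
circle, and back.
\end{itemize}
The rotation $t\mapsto1-t$ exchanges $a$ and~$b$ and fixes~$\sigma$. Hence
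\begin{itemize}
\item $\sigma a\sigma$ moves the right point around the circle $|t|=\frac23$;
\item $b\sigma a\sigma$ moves the right point straight down, around a large
circle, and back.
\end{itemize}

It is well known that $A$ is the Artin group of type~$\tilde C_2$, see
\cite{Al,ACM}. We include the standard argument, in our generators.

\begin{lemma}\label{lem.braid}
One has
$A=\langle a,b,\sigma\mid
[a,b]=[a,\sigma a\sigma]=[b,\sigma b\sigma]=1\rangle$.
\end{lemma}

\begin{proof}
The relations hold in~$A$, since in each commutator the two points run along
disjoint circles. In the abstract group with this presentation, let $P$ be the
index~$2$ subgroup of words of even degree in~$\sigma$. It suffices to show
that $P$ maps isomorphically onto the group of pure braids $A_0\subset A$.

The group~$P$ is generated by $F=\langle a,\sigma^2,\sigma b\sigma\rangle$,
$\alpha=(a\sigma)^2$, and $\beta=(\sigma b)^2$. By the relations, $\alpha$
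commutes with $a$ and~$\sigma$, $\beta$ commutes with $b$ and~$\sigma$, and
\[
\alpha^{-1}(\sigma b\sigma)\alpha=(\sigma^2a)^{-1}(\sigma b\sigma)(a\sigma^2),
\qquad
\beta a\beta^{-1}=(\sigma b\sigma)\,a\,(\sigma b\sigma)^{-1}.
\]
So $F$ is normal in~$P$. The fibration forgetting the left point gives an
exact sequence
\[
1\to\pi_1(\C\sminus\{0,\tfrac23,1\})\to A_0\to\pi_1(\C\sminus\{0,1\})\to1.
\]
The three generators of~$F$ go to a free basis of the kernel, and the two
generators $\alpha,\beta$ of $P/F$ go to a free basis of the quotient. Hence
$P\to A_0$ is an isomorphism.
\end{proof}

\subsection{Calculation of the group}
Let $G$ be the quotient of~$A$ by the relations
\begin{equation}\label{eq.G}
a^2b=1,\qquad b^2=a\sigma b\sigma,\qquad a=(b\sigma a\sigma)^2.
\end{equation}

\begin{theorem}\label{th.index}
The group $\pi_1(\PP\sminus B_0)$ is isomorphic to a normal subgroup of
index~$3$ in~$G$.
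\end{theorem}

\begin{proof}
By Proposition~\ref{prop.curve}, $\varphi_*$ identifies
$H=\pi_1(T\sminus B_0)$ with a normal subgroup of index~$3$ in~$A$. Putting
the coordinate lines back gives $\pi_1(\PP\sminus B_0)=H/N$, where $N$ is the
normal closure in~$H$ of meridians $m_0,m_1,m_2$ of $L_0,L_1,L_2$. The deck
translations are diagonal, so they take meridians of~$L_i$ to meridians
of~$L_i$. Therefore $N$ is normal in~$A$, and $H/N$ is a normal subgroup of
index~$3$ in~$A/N$. It remains to find the conjugacy classes of the~$m_i$
in~$A$.

Represent~$m_i$ by the loop $z_i=u$, $z_{i+1}=z_{i+2}=1$, where $u$ runs
around a small circle about~$0$. Its image under~$\varphi$ is
$(w_i,w_{i+1},w_{i+2})=(u^2,u,1)$. The roots $t_1,t_2$ of~$q_w$ then have the
following leading terms as $u\to0$:
\[
\begin{array}{c|ll|l}
 &\multicolumn{2}{c|}{\text{roots}}&\text{class in $A$}\\ \hline
m_0& t_1\sim u^2   & t_2-1\sim-u   & a^2\,b\\
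m_1& t_1\sim u^{-1}& t_2-1\sim u^2 & (a\sigma b\sigma)^{-1}\,b^2\\
m_2& t_1\sim-u     & t_2\sim-u^{-2}& a\,(b\sigma a\sigma)^{-2}
\end{array}
\]
To justify the last column, note that in each row the roots stay in disjoint
punctured disks about two of the points $0,1,\infty$. The free homotopy class
of such a loop is determined by the two winding numbers. By
Section~\ref{s.braids}, the word in the same row moves the left and right
points along disjoint lassos about the same two punctures, with the same
winding numbers. Sliding the two points along the tails of these lassos gives
the required free homotopy.

Thus the relations $m_i=1$ are~\eqref{eq.G}, and $A/N=G$.
\end{proof}

\subsection{The structure of $G$}

\begin{lemma}\label{lem.G}
One has $G\cong\DG{14}\times\CG9$.
\end{lemma}

\begin{proof}
The first two relations in~\eqref{eq.G} say that $b=a^{-2}$ and
$\sigma b\sigma=a^{-5}$. They imply the relations
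$[a,b]=[b,\sigma b\sigma]=1$ of Lemma~\ref{lem.braid}, which we can therefore
drop. Eliminate~$b$ and replace~$\sigma$ by $s=a\sigma$. The relation
$[a,\sigma a\sigma]=1$ says that $s^2$ is central, and the last two relations
in~\eqref{eq.G} become
\[
a^{-4}=sa^{-3}s,\qquad a=(a^{-3}s^2)^2.
\]
Replacing~$a$ by $r=as^2$, we obtain
\[
G=\langle r,s\mid[r,s^2]=1,\ sr^3s^{-1}=r^4,\ r^7=s^{18}\rangle.
\]
By the third relation, $r^7$ commutes with~$s$, so the seventh power of the
second relation reads $r^{21}=r^{28}$. Hence $r^7=s^{18}=1$. Given this, the
second relation is equivalent to $srs^{-1}=r^{-1}$, which implies the first.
Thus
\[
G=\langle r,s\mid r^7=s^{18}=1,\ srs^{-1}=r^{-1}\rangle
=\langle r,s^9\rangle\times\langle s^2\rangle\cong\DG{14}\times\CG9.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}
Every homomorphism $\DG{14}\to\CG3$ is trivial, so the only normal subgroup of
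index~$3$ in $\DG{14}\times\CG9$ is $\DG{14}\times\CG3$. By
Theorem~\ref{th.index} and Lemma~\ref{lem.G},
\[
\pi_1(\PP\sminus B_0)\cong\DG{14}\times\CG3.
\]
Together with Proposition~\ref{prop.curve}, this shows that $B_0$ is a
$\DG{14}$-sextic with the set of singularities~$3\sA_6$. By
Proposition~\ref{prop.connected}, any other such sextic is an equisingular
deformation of~$B_0$, and equisingular deformations preserve the topology of
the complement.\qed

\end{document}
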